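\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ka}{\kappa}

\begin{document}

\title{Functional determinants for arbitrary boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive a formula for the zeta-regularised determinant of a matrix operator $-d^2/dx^2+Q(x)$ on an interval which applies to every two-point boundary condition, whether or not it is self-adjoint or elliptic. The familiar finite determinant has to be divided by an explicit polynomial in $Q(0)$, $Q(1)$ and $\int Q$, and the formula holds whenever this divisor is non-zero. Any number of zero modes, together with their Jordan chains, may be omitted. We find all boundary conditions for which the usual formula for ratios of determinants is valid. They are also exactly those for which the determinant exists for all smooth potentials. For all the others, quasi-analyticity of the potential is the sharp condition under which a discrete spectrum always has a determinant.
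\end{abstract}

\newpage

\section{Introduction}
\label{intro}

Gaussian functional integrals lead to determinants of differential operators, and in one dimension these can be found without knowing a single eigenvalue. Let the boundary conditions for $L=-d^2/dx^2+Q(x)$ on $[0,1]$ be encoded in two matrices $M$ and $N$, and let $Y(x)$ be the fundamental matrix of the homogeneous equation. Then $\det L$ is proportional to $\det(M+NY(1))$, with a factor which does not depend on $Q$ and so drops out of ratios. We will call this statement the classical formula. Its ingredients make sense for any $M$ and $N$, but the existing proofs need the boundary conditions to be self-adjoint or elliptic. One would like to know for which conditions the formula is true, what replaces it for the others, and whether the determinant then exists at all.

In this paper we answer these questions for systems with any number of components. To every boundary condition we attach a non-zero polynomial $P$ in three matrix variables, obtained by expanding one finite determinant, and we prove the following.
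\begin{itemize}
\item[(i)] If $Q$ is H\"older continuous at the end-points, then $\det L$ is $\det(M+NY(1))$ divided by $P(Q(0),Q(1),\int Q)$, whenever this number is not zero.
\item[(ii)] If zero modes are omitted, the numerator is replaced by an explicit boundary factor times a determinant of scalar products. There is no restriction on the number of zero modes or on their Jordan structure.
\item[(iii)] The classical formula holds for all potentials if and only if $P$ is constant, and this is decided by an explicit test on $M$ and $N$.
\item[(iv)] Given a Denjoy--Carleman class of smooth functions, the determinant exists for every potential in the class with discrete spectrum if and only if $P$ is constant or the class is quasi-analytic. Otherwise the class contains a potential whose zeta function has a natural boundary.
\end{itemize}
In particular, for a given boundary condition, the mere existence of the determinant for all smooth potentials forces the classical formula to hold.

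The Dirichlet case goes back to Gel'fand and Yaglom~\cite{gel60}, and was extended to other operators in Refs.~\cite{lev77,dre78}. General elliptic boundary conditions were taken up by Forman~\cite{for87}, while Burghelea, Friedlander and Kappeler~\cite{bur91,bur95} found the prefactor in the periodic and separated cases. The widest class of boundary conditions treated so far is, to our knowledge, that of Lesch and Tolksdorf~\cite{les98}, who consider elliptic problems of any order which satisfy Agmon's condition. They express the prefactor through the constant term in the asymptotic expansion of the logarithm of the characteristic function, and we will use the same principle. Later developments include metric graphs~\cite{har12}, three-coefficient Sturm--Liouville operators~\cite{ges19,fuc21} and point potentials~\cite{fuc26}, all with self-adjoint conditions.

The extraction of a zero mode was studied by McKane and Tarlie~\cite{mck95}. Kirsten and McKane~\cite{kir03,kir04} used contour integration to obtain both the classical formula and its analogue with one zero mode omitted, for general self-adjoint conditions. These are the results which we extend. Several zero modes were treated by Falco, Fedorenko and Gruzberg~\cite{fal17} for Dirichlet and twisted conditions.

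Boundary conditions which are not elliptic have mainly been studied for other purposes, such as the completeness of root functions; see Ref.~\cite{mak15} for a survey of the scalar case and Refs.~\cite{hus15,hus20} for graphs. It is known from the work of Malamud~\cite{mal08}, and of Lunyov and Malamud~\cite{lun15} on first order systems, that the leading behaviour of the characteristic function can then involve the end-point values of the potential. This is the mechanism behind (i). What we add to it is the generic leading term for every boundary condition, together with an analysis of what can happen when that term vanishes.

The paper is arranged as follows. Section~\ref{simple} relates the determinant to the characteristic function and gives the simplest example in which the classical formula fails. Statements (i)--(iv) are proved in sections~\ref{general}--\ref{existence} respectively, and section~\ref{conclusion} contains some closing remarks. The more technical parts of the proof of (iv) are placed in two appendices.

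\section{The zeta function and a first example}
\label{simple}

We consider
\begin{equation}
L=-\frac{d^2}{dx^2}+Q(x),\qquad
M\binom{u(0)}{u'(0)}+N\binom{u(1)}{u'(1)}=0 ,
\label{op}
\end{equation}
acting on square integrable functions on $[0,1]$ with $r$ components. Throughout, $Q$ is a complex $r\times r$ matrix function which is integrable, and bounded near the two end-points. The complex $2r\times 2r$ matrices $M$ and $N$ are subject only to $\rank(M,N)=2r$, which says that the conditions are independent. The $r\times r$ unit matrix is denoted by $I$.

Define the fundamental matrix and the characteristic function by
\begin{equation}
H_\lambda'=\begin{pmatrix}0&I\\Q-\lambda&0\end{pmatrix}H_\lambda,\quad
H_\lambda(0)=I_{2r},\qquad
\Delta(\lambda)=\det\left(M+NH_\lambda(1)\right),
\label{char}
\end{equation}
and put $Y=H_0$. We recall some standard facts~\cite{nai67}. The function $\Delta$ is entire, of order at most $1/2$. If it vanishes identically, every complex number is an eigenvalue. Otherwise the spectrum is discrete and consists of the zeros of $\Delta$, the order of a zero being the algebraic multiplicity of the eigenvalue. In that case we write
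\begin{equation}
\Delta(\lambda)=(-\lambda)^\nu f(\lambda),\qquad f(0)\neq0 ,
\label{eff}
\end{equation}
so that $f(0)=\det(M+NY(1))$ if there is no zero mode.

The zeta function $\zeta(s)=\sum\lambda_n^{-s}$ is summed over the non-zero eigenvalues, with $-\pi<\arg\lambda_n\le\pi$, and converges for $\Re s>1/2$. We say that the determinant exists if $\zeta$ continues meromorphically to a half-plane $\Re s>-\epsilon$ and is regular at $0$. It is then defined by ${\det}'L=\exp(-\zeta'(0))$, and the prime is dropped when $\nu=0$.

We set $\lambda=-\ka^2$. All asymptotic statements refer to $|\ka|\to\infty$, uniformly in every closed sector contained in $|\arg\ka|<\pi/2$. The sign $\simeq$ means that the two sides differ by $O(e^{-\epsilon\Re\ka})$ for some $\epsilon>0$.

Suppose that
\begin{equation}
\Delta(-\ka^2)=c\,e^{j\ka}\ka^m\left(1+O(\ka^{-\delta})\right),\qquad c\neq0,\quad 0<\delta\le1 .
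\label{asym}
\end{equation}
Then any sector about the positive axis contains all but finitely many eigenvalues, so the position of the cut plays no role. Let $\lambda_1,\dots,\lambda_p$ be the non-zero eigenvalues with $\Re\lambda\le0$, and put $\phi(\ka)=\sum_{n>p}\ln(1+\ka^2/\lambda_n)$ for $\ka>0$. Integrating term by term with the help of
\begin{equation}
\int_0^\infty dt\,t^{-s-1}\ln\left(1+\frac t\lambda\right)=\frac{\pi\lambda^{-s}}{s\sin\pi s},\qquad 0<\Re s<1,\quad\Re\lambda>0,
\label{mellin}
\end{equation}
we obtain, for $1/2<\Re s<1$,
\begin{equation}
\zeta(s)=\sum_{n\le p}\lambda_n^{-s}+\frac{2s\sin\pi s}{\pi}\int_0^\infty d\ka\,\ka^{-2s-1}\phi(\ka) .
\label{rep}
\end{equation}
Up to an integration by parts, this is the contour integral of Ref.~\cite{kir03} taken along the cut. Hadamard's factorisation $f(\lambda)=f(0)\prod(1-\lambda/\lambda_n)$ and (\ref{asym}) give
\[
\phi(\ka)=j\ka+m'\ln\ka+\ln c'+O(\ka^{-\delta}),\qquad
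c'=\frac{c\,\lambda_1\cdots\lambda_p}{f(0)},
\]
with $m'=m-2\nu-2p$ and a suitable value of $\ln c'$. The integral in (\ref{rep}) is therefore
\[
\frac{j}{2s-1}+\frac{m'}{4s^2}+\frac{\ln c'}{2s}
\]
plus a function holomorphic for $-\delta/2<\Re s<1$. Near $s=0$ the last term of (\ref{rep}) is $m'/2+s\ln c'+O(s^2)$. So (\ref{asym}) implies that the determinant exists, and that
\begin{equation}
{\det}'L=\frac{f(0)}{c}.
\label{basic}
\end{equation}

The classical formula for two operators with the same boundary conditions and no zero modes,
\begin{equation}
\frac{\det L_1}{\det L_2}=\frac{\det(M+NY_1(1))}{\det(M+NY_2(1))},
\label{classical}
\end{equation}
thus amounts to saying that $c$ does not depend on $Q$. To see that this can fail, take $r=1$ and
\begin{equation}
u(0)=u(1),\qquad u'(0)=-u'(1),
\label{degen}
\end{equation}
that is, $M=I_2$ and $N=\diag(-1,1)$. Since $\det Y=1$, we have $\Delta(0)=Y_{22}(1)-Y_{11}(1)$. For the linear potential $Q_1(x)=x$ the power series solutions give $\Delta(0)=\frac16+\frac1{120}+\dots=0.1751\ldots$. Now let $Q_2(x)=1-x$. The reflection $x\to1-x$ preserves (\ref{degen}), so $L_1$ and $L_2$ have the same eigenvalues. However, the reflection interchanges $Y_{11}(1)$ and $Y_{22}(1)$, and so the right-hand side of (\ref{classical}) equals $-1$. We will see shortly that both determinants exist.

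\section{General boundary conditions}
\label{general}

We first make a normalisation. Reflection replaces $H_\lambda(1)$ by $\Sigma H_\lambda(1)^{-1}\Sigma$ and $(M,N)$ by $(\Sigma N\Sigma,\Sigma M\Sigma)$, where $\Sigma=\diag(I,-I)$. Since $\det H_\lambda=1$, this leaves $\Delta$ unchanged. One of $M$ and $N$ has rank at least $r$, so from now on we assume that
\[
\rank M\ge r,\qquad\text{and put}\qquad l=\min(r,\rank N).
\]

The next step is to separate the growing part of $H=H_{-\ka^2}(1)$. The differential equation has matrix solutions $e^{\pm\ka x}\mu_\pm(x)$, where
\begin{align*}
\mu_+(x)&=I+\frac1{2\ka}\int_0^x dy\,\left(1-e^{-2\ka(x-y)}\right)Q(y)\mu_+(y),\\
\mu_-(x)&=I+\frac1{2\ka}\int_x^1 dy\,\left(1-e^{-2\ka(y-x)}\right)Q(y)\mu_-(y).
\end{align*}
Iteration shows that $\mu_\pm=I+O(\ka^{-1})$ uniformly in $x$. Define $X_0(\ka)$, $X_1(\ka)$ and $Z(\ka)$ by
\begin{align}
X_0(\ka)&=-2\ka\mu_-'(0)\mu_-(0)^{-1}=2\ka\int_0^1dy\,e^{-2\ka y}Q(y)\mu_-(y)\mu_-(0)^{-1},\nonumber\\
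X_1(\ka)&=2\ka\mu_+'(1)\mu_+(1)^{-1}=2\ka\int_0^1dy\,e^{-2\ka(1-y)}Q(y)\mu_+(y)\mu_+(1)^{-1},\label{data}\\
I+\frac{Z(\ka)}{2\ka}&=\mu_+(1)\left(I+\frac{X_0(\ka)}{4\ka^2}\right)^{-1}.\nonumber
\end{align}
Because $Q$ is bounded near the end-points, $X_0(\ka)$ and $X_1(\ka)$ are bounded, and $Z(\ka)=\int_0^1Q+O(\ka^{-1})$. If in addition, for some $0<\delta\le1$,
\begin{equation}
Q(x)=Q(0)+O(x^\delta),\qquad Q(1-x)=Q(1)+O(x^\delta)\qquad(x\to0),
\label{holder}
\end{equation}
then $X_0(\ka)=Q(0)+O(\ka^{-\delta})$ and $X_1(\ka)=Q(1)+O(\ka^{-\delta})$.

For any three $r\times r$ matrices $X_0,X_1,Z$ put
\begin{equation}
\Lambda_i=\ka I+\frac{X_i}{2\ka},\qquad
K(\ka;X_0,X_1,Z)=\frac1{2\ka}\binom{I}{\Lambda_1}\left(I+\frac Z{2\ka}\right)\left(\Lambda_0,\ I\right).
\label{K}
\end{equation}
With the arguments (\ref{data}) we have the exact identity
\begin{equation}
H=e^{\ka}K+e^{-\ka}\binom{I}{-\ka I}\mu_-(0)^{-1}(\ka I+\Lambda_0)^{-1}\left(\ka I,\ -I\right).
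\label{split}
\end{equation}
It is verified by applying both sides to $\binom{I}{\ka I}$ and $\binom{I}{-\Lambda_0}\mu_-(0)$, the initial values of our two solutions, whose columns form a basis for large $\ka$.

For a $2r\times2r$ matrix $K$, let $\Phi(K)$ be the coefficient of $t^l$ in $\det(M+tNK)$, and define
\begin{equation}
F(\ka;X_0,X_1,Z)=\Phi\left(K(\ka;X_0,X_1,Z)\right).
\label{F}
\end{equation}
Insert (\ref{split}) into (\ref{char}) and expand in powers of the factor $e^\ka$ multiplying $K$. Since $NK$ has rank at most $l$, no power above the $l$th occurs. All the other factors are polynomially bounded, and so
\begin{equation}
e^{-l\ka}\Delta(-\ka^2)\simeq F\left(\ka;X_0(\ka),X_1(\ka),Z(\ka)\right)\simeq\Phi(e^{-\ka}H).
\label{reduce}
\end{equation}

The essential point is that $F$ never vanishes identically. For fixed $\ka\ne0$, the matrices (\ref{K}) include all matrices of rank $r$ whose upper right block is invertible, and these are dense among the matrices of rank at most $r$. It is therefore enough to find one $K$ of rank at most $r$ with $\Phi(K)\neq0$. Choose $2r-\rank N$ columns of $M$ which, together with the range of $N$, span $\mathbb C^{2r}$. Since $2r-\rank N\le2r-l\le\rank M$, they can be extended to $2r-l$ independent columns of $M$. These can in turn be completed to a basis by $l$ vectors $Nk_1,\dots,Nk_l$. Let $K$ have zero columns in the $2r-l$ chosen positions and the columns $k_1,\dots,k_l$ in the others. Then $\Phi(K)$ is the determinant of this basis, and is not zero.

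Now $F$ is a Laurent polynomial in $\ka$, whose coefficients are polynomials in the entries of $X_0,X_1,Z$. We define $P$ to be its highest coefficient which is not identically zero:
\begin{equation}
F(\ka;X_0,X_1,Z)=\ka^m\left(P(X_0,X_1,Z)+O(\ka^{-1})\right).
\label{P}
\end{equation}
It depends only on $M$ and $N$. The error term is uniform for bounded arguments, so (\ref{reduce}) and (\ref{basic}) give our first result.

\emph{Let $M$ and $N$ be arbitrary and let $Q$ satisfy (\ref{holder}). If the denominator in
\begin{equation}
{\det}'L=\frac{f(0)}{P\left(Q(0),\,Q(1),\,\int_0^1Q\right)}
\label{main}
\end{equation}
is not zero, then the spectrum is discrete, the determinant exists, and it is given by this formula. In the absence of zero modes the numerator is $\det(M+NY(1))$. If $P$ is constant, the result holds for every $Q$, without the assumption (\ref{holder}).}

It is useful to write $F$ out in the two cases which can occur. Suppose first that $l=r$. Split $M=(M_1,M_2)$ and $N=(N_1,N_2)$ into blocks of $r$ columns, and put $A=(M_1,N_1)$ and $B=(-M_2,N_2)$. Subtracting from the first block column of $M+tNK$ the second one multiplied by $\Lambda_0$, we find
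\begin{equation}
F=(2\ka)^{-r}\det\left(I+\frac Z{2\ka}\right)\det\left(A+B\diag(\Lambda_0,\Lambda_1)\right).
\label{Fone}
\end{equation}
Here $P$ does not depend on $Z$.

Suppose next that $0<l<r$. Multiplying $(M,N)$ on the left by a matrix of determinant one, we may arrange that the first $2r-l$ rows of $N$ vanish. Let $N_*$ consist of its remaining rows. The first $2r-l$ rows of $M$ are independent, and we let the columns of the $2r\times l$ matrix $V$ span their kernel. Then $\Phi(K)=\gamma\det(N_*KV)$ with a constant $\gamma\neq0$. In terms of $C(\ka)=N_*\binom{I}{\ka I}$ and $D(\ka)=(\ka I,\,I)V$, and of their derivatives $C'$ and $D'$,
\begin{equation}
F=\gamma(2\ka)^{-l}\det\left[\left(C+\frac{C'X_1}{2\ka}\right)\left(I+\frac Z{2\ka}\right)\left(D+\frac{X_0D'}{2\ka}\right)\right].
\label{Ftwo}
\end{equation}
The remaining value $l=0$ corresponds to the initial value problem, which has no eigenvalues and for which $P=\det M$.

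Let us give some examples. For scalar Dirichlet conditions $P=1/2$, which is the known prefactor. For (\ref{degen}), equation (\ref{Fone}) gives $P=(X_1-X_0)/4$, and so
\[
\det L=4\,\frac{Y_{22}(1)-Y_{11}(1)}{Q(1)-Q(0)} .
\]
The two linear potentials of section~\ref{simple} now both give $\det L\approx0.7006$. The correction can also depend on the potential in the interior. For $r=2$ and
\[
u_1(0)=u_2(0)=u_1'(0)=0,\qquad u_2(1)+u_1'(1)=0,
\]
we have $l=1$ and $\Phi(K)=K_{24}+K_{34}$, so the denominator of (\ref{main}) is $\frac12+\frac14\int_0^1Q_{12}$.

\section{Omitting the zero modes}
\label{zeromodes}

We now calculate $f(0)$ when the spectrum is discrete and $\nu>0$. Choose a Jordan basis for $L$ on its generalised null space, consisting of $g$ chains of lengths $\nu_1,\dots,\nu_g$. Let $\tilde y_j$ generate the $j$th chain, so that the functions $y_j=L^{\nu_j-1}\tilde y_j$ form a basis of zero modes. Write $T_\lambda=M+NH_\lambda(1)$ and $T=T_0$. Let $\eta$ be the $2r\times g$ matrix with columns $\binom{y_j(0)}{y_j'(0)}$, which span the kernel of $T$. Let $\rho$ be a $g\times2r$ matrix with independent rows $\rho_i$ such that $\rho T=0$.

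By variation of constants, a solution of $-u''+(Q-\lambda)u=\chi$ satisfies the boundary conditions if and only if
\begin{equation}
T_\lambda\binom{u(0)}{u'(0)}=S_\lambda\chi,\qquad
S_\lambda\chi=NH_\lambda(1)\int_0^1dx\,H_\lambda(x)^{-1}\binom0{\chi(x)} .
\label{voc}
\end{equation}
With the scalar product $\langle z|\chi\rangle=\int_0^1z^\dagger\chi$ we have
\begin{equation}
\rho_iS_0\chi=\langle z_i|\chi\rangle,\qquad z_i(x)^\dagger=\rho_iNY(1)Y(x)^{-1}\binom0I .
\label{zed}
\end{equation}
Differentiation shows that the row $\rho_iNY(1)Y(x)^{-1}$ is $(-z_i'(x)^\dagger,z_i(x)^\dagger)$. Hence
\begin{equation}
\rho_iM=\left(z_i'(0)^\dagger,-z_i(0)^\dagger\right),\qquad
\rho_iN=\left(-z_i'(1)^\dagger,z_i(1)^\dagger\right),
\label{rho}
\end{equation}
so $\rho_i$ can be recovered from the boundary values of $z_i$, and the $z_i$ are independent. By (\ref{voc}), $\chi$ lies in the range of $L$ exactly when it is orthogonal to all the $z_i$. They are therefore a basis of zero modes of the adjoint of $L$, and every such basis arises from some $\rho$.

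We now use the usual polynomials associated with Jordan chains,
\[
u_j=\sum_{p=0}^{\nu_j-1}\lambda^pL^{\nu_j-1-p}\tilde y_j,\qquad (L-\lambda)u_j=-\lambda^{\nu_j}\tilde y_j .
\]
Their initial values form a matrix $\eta_\lambda$, with $\eta_0=\eta$. Let the columns of $\eta^\perp$ be a basis of the orthogonal complement of the kernel of $T$. Applying $T_\lambda$ to the square matrix $(\eta_\lambda,\eta^\perp)$ and using (\ref{voc}) gives
\[
\Delta(\lambda)\det(\eta_\lambda,\eta^\perp)=(-1)^g\lambda^\nu\det\left(S_\lambda\tilde y_1,\dots,S_\lambda\tilde y_g,T_\lambda\eta^\perp\right).
\]
We divide by $(-\lambda)^\nu$ and let $\lambda\to0$. The columns of $T\eta^\perp$ span the kernel of $\rho$, so there is a constant $\cB$ such that
\[
\det(\Xi,T\eta^\perp)=\cB\det(\eta,\eta^\perp)\det(\rho\,\Xi)
\]
for every $2r\times g$ matrix $\Xi$. To find it we take $\Xi=\rho^\dagger\eta^\dagger\eta$, for which $(\Xi,T\eta^\perp)=(T+\rho^\dagger\eta^\dagger)(\eta,\eta^\perp)$. Together with (\ref{zed}) this gives the second result.

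\emph{For any boundary conditions and any potential with discrete spectrum, the numerator in (\ref{basic}) and (\ref{main}) is}
\begin{equation}
f(0)=(-1)^{\nu-g}\,\cB\,\det\left(\langle z_i|\tilde y_j\rangle\right)_{i,j=1}^g,\qquad
\cB=\frac{\det\left(M+NY(1)+\rho^\dagger\eta^\dagger\right)}{\det(\rho\rho^\dagger)\,\det(\eta^\dagger\eta)} .
\label{primed}
\end{equation}

If $L$ is self-adjoint, then $\nu=g$ and we may take $z_j=\tilde y_j=y_j$, with $\rho$ determined by (\ref{rho}). The Gram determinant of the zero modes, found in Ref.~\cite{fal17} for Dirichlet and twisted conditions, thus appears for all self-adjoint conditions. For one Dirichlet zero mode with $y'(0)=1$ we recover $f(0)=-\langle y|y\rangle/y'(1)^*$, as in Ref.~\cite{kir03}.

As a check involving a Jordan chain, take $r=1$, $Q=-4\pi^2$, $M=I_2$ and $N=\diag(0,-1)$. Then $T=\diag(1,0)$, and we may choose
\[
y=\frac{\sin2\pi x}{2\pi},\qquad\tilde y=\frac{x\cos2\pi x}{8\pi^2},\qquad\rho=(0,1),\qquad z=-\cos2\pi x .
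\]
Here $\cB=1$, and (\ref{primed}) gives $f(0)=1/(32\pi^2)$. This agrees with the expansion of $\Delta(\lambda)=1-\cos\sqrt{4\pi^2+\lambda}$.

\section{Validity of the classical formula}
\label{validity}

If $P$ is constant, (\ref{main}) shows that (\ref{classical}) holds for all potentials. If $P$ is not constant, it is not constant on triples of Hermitian matrices, since these form a real form of the space of all triples. It therefore takes two different non-zero values on them. Every such triple is $(Q(0),Q(1),\int Q)$ for a Hermitian quadratic polynomial $Q$, and any zero modes can be removed by adding a small multiple of $I$. So (\ref{classical}) then fails for a pair of Hermitian quadratic potentials.

It remains to decide when $P$ is constant. By (\ref{P}) this happens if and only if $F_0(\ka)=F(\ka;0,0,0)$ is not identically zero and $F/F_0\to1$ for all fixed $X_0,X_1,Z$. As $F/F_0$ is a polynomial of bounded degree in these variables, the limit may be taken coefficient by coefficient. The coefficients are rational in $\ka$, so those which tend to zero are $O(\ka^{-1})$.

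Let $l=r$. Then $F_0\not\equiv0$ means that $\det(A+\ka B)\not\equiv0$, and we may write
\[
W=(A+\ka B)^{-1}B=\begin{pmatrix}W_{00}&W_{01}\\W_{10}&W_{11}\end{pmatrix}.
\]
By (\ref{Fone}), the requirement is that $\det(I_{2r}+W\diag(X_0,X_1)/2\ka)\to1$. The linear terms are $\tr(W_{ii}X_i)/2\ka$, so $W_{00}$ and $W_{11}$ must be bounded. The term bilinear in $X_0$ and $X_1$ is
\[
\frac{\tr(W_{00}X_0)\tr(W_{11}X_1)-\tr(W_{01}X_1W_{10}X_0)}{4\ka^2},
\]
so every product of an entry of $W_{01}$ with an entry of $W_{10}$ must be $O(\ka)$. These conditions are also sufficient, because each term in the expansion of the determinant contains equally many entries from the two off-diagonal blocks.

Let $0<l<r$. Then $F_0\not\equiv0$ means that $\det CD\not\equiv0$, and we put
\begin{equation}
\Pi=D(CD)^{-1}C,\qquad\Pi_0=D'(CD)^{-1}C,\qquad\Pi_1=D(CD)^{-1}C' .
\label{Pi}
\end{equation}
By (\ref{Ftwo}), the linear part of $F/F_0$ is $\tr(\Pi_0X_0+\Pi_1X_1+\Pi Z)/2\ka$, so these three matrices must be bounded. Conversely, suppose that they are. Since $C'=C\Pi_1$ and $D'=\Pi_0D$, the matrix in square brackets in (\ref{Ftwo}) is $C(I+U)D$ with $U=O(\ka^{-1})$. Hence $F/F_0=\det(I+U\Pi)\to1$. We have proved the third result.

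\emph{The classical formula (\ref{classical}) holds for all potentials without zero modes if and only if $P$ is constant. This is so exactly in the following cases:}
\begin{equation}
\begin{aligned}
&l=r,\quad\det(A+\ka B)\not\equiv0,\quad W_{00},W_{11}=O(1),\quad\|W_{01}\|\,\|W_{10}\|=O(\ka);\\
&0<l<r,\quad\det CD\not\equiv0,\quad\Pi,\Pi_0,\Pi_1=O(1);\\
&l=0 .
\end{aligned}
\label{test}
\end{equation}

Let us compare this with the known cases. The regular (elliptic) conditions are those for which $\det(A+\ka B)$ has degree $\rank B$. For them $l=r$, and Cramer's rule gives $W=O(\ka^{-1})$, which is more than (\ref{test}) requires. Self-adjoint conditions, characterised by $AB^\dagger=BA^\dagger$~\cite{kos99}, are of this kind. Indeed, we may assume that the first $2r-\rank B$ rows of $B$ vanish. The corresponding rows of $A$ are then independent and orthogonal to the remaining rows of $B$, so the coefficient of $\ka^{\rank B}$ is not zero.

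The class (\ref{test}) is strictly larger. For $r=1$ we have $\adj(A+\ka B)B=\adj(A)B+\ka(\det B)I_2$, so $W$ is bounded whenever it is defined. In the scalar case, therefore, the classical formula holds exactly for initial conditions and for conditions with $\det(A+\ka B)\not\equiv0$, regular or not.

For systems the last condition, under which the case $N=I_{2r}$ is discussed in an example in Ref.~\cite{les98}, is neither sufficient nor necessary. Take $r=2$, $E=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and
\[
u(1)-u(0)=0,\qquad u'(1)+(I-E)u'(0)+u(0)=0 .
\]
Then $\det(A+\ka B)=1$, but $P=\frac14+\frac18(X_0-X_1)_{21}$. On the other hand, the conditions $u_1(0)=u_2(0)=u_1'(0)=u_2(1)=0$ have $\det(A+\ka B)\equiv0$ and $P=\frac12$.

\section{Existence of the determinant}
\label{existence}

If $P$ is not constant, there are potentials for which the denominator of (\ref{main}) vanishes. We will show that what happens then depends on the regularity of $Q$.

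Let $\cM_n$ be a positive sequence such that $\cM_0=1\le\cM_1$ and $\cM_n/n!$ is logarithmically convex. The Denjoy--Carleman class $\cC$ consists of the smooth functions on a compact interval with $\sup|q^{(n)}|\le c^{n+1}\cM_n$ for some $c$. It contains the analytic functions, and is closed under products, integration and affine changes of variable. By the Denjoy--Carleman theorem~\cite{hor90} there are two possibilities. If $\sum\cM_{n-1}/\cM_n=\infty$, the class is quasi-analytic, that is, none of its non-zero members vanishes to infinite order at a point. If the sum is finite, the class contains cut-off functions with arbitrarily small support. The analytic class is of the first kind, and the Gevrey classes of order greater than one are of the second.

We begin with $Q$ in a quasi-analytic class. Appendix~\ref{appA} shows that each entry of $H$ is a finite linear combination of terms
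\begin{equation}
\ka^pe^{j\ka},\qquad\ka^pe^{j\ka}\int_0^1d\alpha\,e^{2\ka\alpha}q(\alpha),\qquad p,j\in\mathbb Z,\quad p\ge0,\quad q\in\cC .
\label{ring}
\end{equation}
These combinations form a ring. Indeed, the convolution of $q_1,q_2\in\cC$ equals $\alpha\int_0^1q_1(t\alpha)q_2((1-t)\alpha)\,dt$ on $[0,1]$, which is in $\cC$, and by reflection the same is true on $[1,2]$. So $\Delta(-\ka^2)$ is also such a combination. Integrating by parts and splitting the integrals at $\alpha=1/2$, we obtain a finite sum
\begin{equation}
\Delta(-\ka^2)=\sum_je^{j\ka}\left(p_j(\ka)+\int_0^1dt\,e^{-\ka t}q_j(t)\right).
\label{levels}
\end{equation}
Here $p_j$ is a polynomial. Since $\cC$ is closed under integration, $q_j$ is a derivative, of some order, of a single function in $\cC$. It can therefore vanish to infinite order at $0$ only if it is zero.

If the spectrum is discrete, there is a largest $j$ for which $p_j$ and $q_j$ are not both zero. By Watson's lemma, (\ref{asym}) then holds with $\delta=1$. The constant $c$ is the leading coefficient of $p_j$ or, if $p_j=0$, the first non-zero number in the sequence $q_j(0),q_j'(0),\ldots$. So the determinant exists and is given by (\ref{basic}).

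For the rest of the section we suppose that $\cC$ is not quasi-analytic. We first construct a special function in this class. Let $n_k$ be the number of $n\ge1$ with $2^k\le\cM_n/\cM_{n-1}<2^{k+1}$. Then $\sum_{k\ge0}n_k2^{-k}<\infty$, and $\sum n_kw^k$ has a radius of convergence $R\in[1/2,1]$.

By an argument of Hurwitz~\cite{rem98}, doubling suitable $n_k$ makes $|w|=R$ a natural boundary. Choose indices with $k_{i+1}>2k_i$ and $n_{k_i}^{1/k_i}\to1/R$, and double $n_{k_i}$ for $i$ in some set. If two such sets differ in infinitely many elements, then by Hadamard's gap theorem the two series cannot both be continued across the same arc. So only countably many sets allow continuation across some rational arc, and any other set will do.

Let the sequence $b_n$ list each number $2^k$ with this new multiplicity, together with two further copies of $1$. Then $\sum1/b_n<\infty$, and $\sum b_n^{-2s}$ has a natural boundary on the line $\Re s=\sigma$, where $4^{-\sigma}=R$ and so $0\le\sigma\le1/2$. Put
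\[
\Theta(\ka)=\prod_n\left(1+\frac\ka{b_n}\right)^{-1},\qquad
h(x)=\frac1\pi\int_{-\infty}^\infty dt\,e^{2itx}\Theta(it).
\]
In $\Re\ka\ge0$ the function $\Theta$ is analytic and decays faster than any power, while $\ln|\Theta|=o(|\ka|)$. Exponentially small terms are therefore negligible in comparison with any power of it. Moreover $|t^n\Theta(it)|\le\cM_n/(1+t^2)$ for every $n$. It follows that $|h^{(n)}|\le2^n\cM_n$, that $h$ vanishes for $x\le0$, and that $\int_0^\infty e^{-2\ka x}h(x)\,dx=\Theta(\ka)$.

Our aim is to find $Q\in\cC$ such that
\begin{equation}
\Delta(-\ka^2)=c\,e^{l\ka}\ka^p\,\Theta(\ka)^d\left(1+O(\ka^{-1})\right),\qquad c\neq0,
\label{wild}
\end{equation}
with integers $p$ and $d\ge1$. Such a potential has discrete spectrum, and again any sector about the positive axis contains all but finitely many eigenvalues. In comparison with section~\ref{simple}, $\phi$ acquires the extra term $d\ln\Theta$. From (\ref{mellin}), first for $0<\Re s<1/2$ and then by continuation for $0<\Re s<1$,
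\begin{align*}
\int_1^\infty d\ka\,\ka^{-2s-1}\ln\left(1+\frac\ka b\right)
&=\frac{\pi b^{-2s}}{2s\sin2\pi s}+\frac1{b(2s-1)}\\
&\quad-\int_0^1d\ka\,\ka^{-2s-1}\left[\ln\left(1+\frac\ka b\right)-\frac\ka b\right].
\end{align*}
Summed over $b=b_n$, the last two terms are meromorphic for $\Re s<1$. Hence
\[
\zeta(s)+\frac d{2\cos\pi s}\sum_nb_n^{-2s}
\]
continues meromorphically to $-1/2<\Re s<1$. So (\ref{wild}) implies that $\Re s=\sigma$ is a natural boundary for $\zeta$, wherever the cut is placed.

To achieve (\ref{wild}), let us call a scalar or matrix function $\xi(\ka)$ \emph{attainable} if
\begin{equation}
\xi(\ka)\simeq2\ka\int_0^\epsilon dx\,e^{-2\ka x}q(x)
\label{attain}
\end{equation}
for some $\epsilon>0$ and $q\in\cC$. Only the values of $q$ near $0$ matter, and attainable functions form a vector space. A rational function which is bounded at infinity is attainable, with $q$ an exponential polynomial. So is $\tau(\ka)=2\ka\Theta(\ka)$, with $q=h$. Appendix~\ref{appA} shows that, up to $\simeq$, the functions $X_0(\ka)$ and $X_1(\ka)$ of (\ref{data}) can be made equal to any two attainable matrices by choosing $Q\in\cC$ suitably near the end-points. Cut-off functions allow us to join the two pieces, and to prescribe $\int Q$ as well.

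Now let $l=r$ and let $P$ be non-constant. By (\ref{Fone}), $F$ is an affine function of each single entry of $X_0$ and $X_1$. We can therefore select one entry $\xi$, and fix constant values for the others, in such a way that
\[
F=\ka^m\det\left(I+\frac Z{2\ka}\right)\left(c_0(\ka)+c_1(\ka)\,\xi\right),
\]
where $c_0$ and $c_1$ are polynomials in $1/\ka$ and $c_1(\infty)\neq0$. The function $\xi=-c_0/c_1+\tau$ is attainable. For the corresponding potential, (\ref{reduce}) gives (\ref{wild}) with $d=1$. For the conditions (\ref{degen}), for instance, we may take $X_0\simeq0$ and $X_1\simeq\tau$, and the potential is then real.

When $l<r$ this argument is not sufficient, because $Z(\ka)$ no longer factors out, and it is affected by any change of $Q$ near an end-point. This case is dealt with in Appendix~\ref{appB}. Taken together, these arguments give the fourth result.

\emph{Fix $M$, $N$ and a class $\cC$. The determinant exists for every $Q\in\cC$ with discrete spectrum if and only if $P$ is constant or $\cC$ is quasi-analytic. If neither holds, there is a $Q\in\cC$ with discrete spectrum whose zeta function has a natural boundary on a line $\Re s=\sigma$, with $0\le\sigma\le1/2$.}

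\section{Conclusion}
\label{conclusion}

We set out to remove all assumptions on the boundary conditions from the formulae for determinants of the operators (\ref{op}). The outcome is (\ref{main}), with the numerator (\ref{primed}) when zero modes are omitted. Apart from solutions of the homogeneous equation and the Jordan chains, one needs only the polynomial $P$, which is found once and for all from $M$ and $N$.

Boundary conditions fall into two classes, which are distinguished by the test (\ref{test}). In the first class the determinant always exists and the classical formula always holds. In the second the classical formula fails already for Hermitian quadratic potentials, and the determinant fails to exist for some potential in every class which is not quasi-analytic. So no formula covering all smooth potentials is possible there. For quasi-analytic potentials with discrete spectrum at which $P$ vanishes, the determinant is still given by (\ref{basic}), although the constant has then to be read off from (\ref{levels}).

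Smooth first derivative terms and a smooth positive scalar leading coefficient can be removed by the usual changes of variable. These alter $M$ and $N$, which causes no difficulty now that all pairs are allowed. We have not treated operators of higher order, or leading coefficients which are not scalar.

\appendix
\numberwithin{equation}{section}

\section{Two integral equations}
\label{appA}

Here we prove the two facts about the class $\cC$ which were used in section~\ref{existence}. For a smooth matrix function $G$ on a closed triangle in $\mathbb R^2$, and for $\varrho>0$, put
\[
\|G\|=\sum_{n\ge0}\frac{\varrho^n}{\cM_n}\sup|d^nG| ,
\]
where $|d^nG|$ is the norm of the $n$th derivative as a multilinear map, $\mathbb R^2$ having the maximum norm. Logarithmic convexity gives $\binom nk\cM_k\cM_{n-k}\le\cM_n$. By Leibniz' rule, the functions of finite norm therefore form a Banach algebra. The norm is not increased by composition with a linear map of norm at most one which takes the triangle into itself. A function of class $\cC$ composed with a linear form has finite norm for small $\varrho$, and a function of finite norm is of class $\cC$ on every segment.

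We first establish (\ref{ring}), using the Goursat problem for the transformation operators~\cite{mar86}. On the triangle $\alpha,\beta\ge0$, $\alpha+\beta\le1$, define
\begin{align*}
(\cV\cK)(\alpha,\beta)&=\int_0^\alpha d\alpha'\int_0^\beta d\beta'\,Q(\alpha'+\beta')\cK(\alpha',\beta'),\\
[\cK](x)&=\int_0^xd\alpha\,e^{\ka(2\alpha-x)}\cK(\alpha,x-\alpha).
\end{align*}
Then $[I](x)=\ka^{-1}\sinh(\ka x)I$, and changing the order of integration gives
\begin{align*}
\int_0^xdy\,\frac{\sinh\ka(x-y)}\ka\,Q(y)\,[\cK](y)&=[\cV\cK](x),\\
\int_0^xdy\,\frac{\sinh\ka(x-y)}\ka\,Q(y)\cosh\ka y&=[\cK_c](x),
\end{align*}
where $\cK_c=\frac12\int_0^\alpha Q+\frac12\int_0^\beta Q$. The two upper blocks of $H_{-\ka^2}(x)$ are therefore
\[
\cosh(\ka x)I+\Big[\sum_{n\ge0}\cV^n\cK_c\Big](x)\qquad\text{and}\qquad\Big[\sum_{n\ge0}\cV^nI\Big](x).
\]
For $\cK_0=I$ or $\cK_0=\cK_c$ we have $\cV^n\cK_0=(\alpha\beta)^n\cK_n$, where
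\[
\cK_n(\alpha,\beta)=\int_0^1\!\!\int_0^1dt\,dt'\,(tt')^{n-1}Q(t\alpha+t'\beta)\cK_{n-1}(t\alpha,t'\beta).
\]
Thus $\|\cK_n\|\le\|Q(\alpha+\beta)\|\,\|\cK_{n-1}\|/n^2$, and $\cK=\sum\cV^n\cK_0$ has finite norm. So does
\[
\partial_\beta\cK=\partial_\beta\cK_0+\alpha\int_0^1dt\,Q(t\alpha+\beta)\cK(t\alpha,\beta).
\]
Since $[\cK]'(x)=e^{\ka x}\cK(x,0)-\ka[\cK](x)+[\partial_\beta\cK](x)$, all four blocks have the form (\ref{ring}) at $x=1$.

Next we show that $X_0(\ka)$ can be made equal to a given attainable matrix. The statement for $X_1(\ka)$ follows by reflection. We use a matrix version of Simon's equation for the $A$-function~\cite{sim99}. With $q$ as in (\ref{attain}), consider
\begin{equation}
G(x,t)=q(t)+\int_0^xdy\int_y^tdw\,G(y,w)\,G(y,t+y-w),\qquad0\le x\le t\le\epsilon .
\label{simon}
\end{equation}
Substitute $y=\theta x$ and $w=(1-\theta')y+\theta't$, with $\theta,\theta'\in[0,1]$. The arguments of both factors become linear maps of the triangle into itself, of norm at most one. The Jacobian $x(t-\theta x)$ has norm at most $(\epsilon+2\varrho)^2$, while $\|q\|$ does not increase as $\epsilon$ and $\varrho$ decrease. For small $\epsilon$ and $\varrho$, the contraction principle therefore gives a solution of finite norm, which is real if $q$ is real.

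Let $Q$ be any potential which equals $G(x,x)$ on some interval $[0,\epsilon']$, with $0<\epsilon'\le\epsilon$. The bounded function $\omega=-\mu_-'\mu_-^{-1}$ satisfies
\[
\omega'=2\ka\omega+\omega^2-Q,\qquad X_0(\ka)=2\ka\,\omega(0).
\]
By (\ref{simon}), the bounded function $\tilde\omega(x)=\int_x^\epsilon e^{-2\ka(t-x)}G(x,t)\,dt$ satisfies the same differential equation on $[0,\epsilon']$, up to an error $O(e^{-2(\epsilon-x)\Re\ka})$ which comes from truncating the convolution. So $\Omega=e^{-2\ka x}(\omega-\tilde\omega)$ obeys
\[
\Omega'=\omega\,\Omega+\Omega\,\tilde\omega+O(e^{-2\epsilon\Re\ka}),\qquad\Omega(\epsilon')=O(e^{-2\epsilon'\Re\ka}).
\]
Gronwall's inequality gives $\Omega(0)\simeq0$. Hence $X_0(\ka)\simeq2\ka\tilde\omega(0)$, which is the right-hand side of (\ref{attain}).

\section{Construction of the potential when $l<r$}
\label{appB}

In this appendix $0<l<r$, the polynomial $P$ is not constant and $\cC$ is not quasi-analytic. We construct $Q\in\cC$ satisfying (\ref{wild}).

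Suppose first that $F(\ka;0,0,Z)$ vanishes identically. Let $F_d$ be the non-zero homogeneous part of $F$ of lowest degree in $(X_0,X_1)$, so that this degree $d$ is at least one. Choose a triple $(X_0^\circ,X_1^\circ,Z^\circ)$ at which the highest coefficient of $F_d$, as a Laurent polynomial in $\ka$, is not zero. Take $Q\in\cC$ with $X_i(\ka)\simeq\tau(\ka)X_i^\circ$ and $\int Q=Z^\circ$. Since $\tau$ decays faster than any power, the parts of higher degree are negligible, and (\ref{reduce}) gives (\ref{wild}).

From now on $F(\ka;0,0,Z)\not\equiv0$. By (\ref{Ftwo}), $C$ and $D$ then have rank $l$ over the field of rational functions. So do $C_-=C(-\ka)=C-2\ka C'$ and $D_-=D(-\ka)=D-2\ka D'$.

We call a constant $r\times r$ matrix $E$ \emph{elementary} if it has rank one and $E^2=0$. Such matrices span the traceless matrices. We will use the following observation several times.
\begin{itemize}
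\item[$(*)$] If $J(\ka)$ is a non-zero rational $r\times r$ matrix of rank less than $r$, there is an elementary $E$ such that $\tr(EJ)$ has the same order at infinity as $J$.
\end{itemize}
This holds because the leading coefficient of $J$ is singular and non-zero, and so is not a multiple of $I$.

The potential will be assembled from pieces which can be solved exactly. Put $v_\pm=\binom I{\pm\ka I}$ and $\tilde v_\pm=(\pm\ka I,\,I)$, so that $\tilde v_+v_+=2\ka I$. The free fundamental matrix is $(e^{\ka x}v_+\tilde v_+-e^{-\ka x}v_-\tilde v_-)/2\ka$. Let $Q=q(x)E$ on an interval $[0,b]$, with $q$ scalar and $E$ elementary. The perturbation series then stops at first order, and the transfer matrix across the interval, multiplied by $2\ka e^{-\ka b}$, is
\[
\simeq v_+\left(I+\frac E{2\ka}\int_0^bq\right)\tilde v_+
-\frac{v_+E\tilde v_-}{2\ka}\int_0^bdx\,e^{-2\ka x}q(x)
-\frac{v_-E\tilde v_+}{2\ka}\int_0^bdx\,e^{-2\ka x}q(b-x).
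\]
If $q$ vanishes near both ends and has integral $2$, only $v_+(I+E/\ka)\tilde v_+$ remains.

Let $\Gamma$ be the group of finite products of matrices $I+E/\ka$ with $E$ elementary. Given $a\in\Gamma$, we place the corresponding pieces one after another. We add a last piece, ending at $x=1$, in which $q$ vanishes near the left end, has integral zero, and represents a given attainable scalar $\xi$ at the right end. The resulting potential is in $\cC$, and
\[
e^{-\ka}H\simeq\frac1{2\ka}\left(v_+-\frac\xi{4\ka^2}v_-E\right)a\,\tilde v_+ .
\]
Since $E$ has rank one, (\ref{reduce}) and $\Phi(K)=\gamma\det(N_*KV)$ give
\begin{equation}
e^{-l\ka}\Delta(-\ka^2)\simeq\frac\gamma{(2\ka)^l}\left(\det(CaD)-\frac\xi{4\ka^2}\tr(EJ)\right),\qquad
J=aD\adj(CaD)\,C_- .
\label{affine}
\end{equation}
A single piece with the roles of the two ends exchanged gives the same formula with $a=I$ and $J=D_-\adj(CD)\,C$.

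It is enough to arrange, in one of these two settings, that
\begin{equation}
J\not\equiv0,\qquad\ka^2\det(CaD)=O(\|J\|).
\label{goal}
\end{equation}
Indeed, $J$ has rank at most $l<r$, so we can choose $E$ by $(*)$. The function
\[
\xi=\frac{4\ka^2\det(CaD)}{\tr(EJ)}+\tau
\]
is then attainable, and (\ref{affine}) becomes (\ref{wild}) with $d=1$.

Suppose that $\det CD\not\equiv0$ and that $\Pi$ is bounded. By (\ref{test}), $\Pi_0$ or $\Pi_1$ is unbounded, and so grows at least like $\ka$. For $a=I$ the two forms of $J$ are $(\Pi-2\ka\Pi_1)\det CD$ and $(\Pi-2\ka\Pi_0)\det CD$, and one of them satisfies (\ref{goal}).

In the remaining cases we first find a rational matrix $a_*=I+O(\ka^{-1})$, of determinant one, such that $Ca_*D$ has rank exactly $l-1$.

If $\det CD\not\equiv0$ and $\Pi$ is unbounded, choose $E$ by $(*)$ with $\tr(E\Pi)$ unbounded. Since $\det(C(I+tE)D)=(1+t\tr(E\Pi))\det CD$, the choice $a_*=I-E/\tr(E\Pi)$ makes $Ca_*D$ singular. Its rank is $l-1$, because it differs from $CD$ by a matrix of rank one.

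If $\det CD\equiv0$, we start from $a=I$ and raise the rank one step at a time. When $CaD$ is singular, let $p$ and $p'$ be non-zero left and right null vectors of it. The matrix $aDp'pC$ has rank one, so $(*)$ provides an $E$ with $pCEaDp'\neq0$. The column and row spaces of the rank one matrix $CEaD$ are then not contained in those of $CaD$. Replacing $a$ by $(I+E/\ka)a$ therefore raises the rank by exactly one. We stop when the rank is $l-1$.

In either case $\det(Ca_*D)=0$ and $\adj(Ca_*D)\neq0$. Since $a_*D$ is injective and $C_-$ is surjective, the matrix $J$ formed from $a_*$ is not zero. So (\ref{goal}) holds for any $a$ with $a=a_*+O(\ka^{-n})$, provided that $n$ is large enough.

It only remains to see that $\Gamma$ contains such an $a$. For every $n\ge1$ and every traceless $U$, the group contains an element $I+U\ka^{-n}+O(\ka^{-n-1})$. For $n=1$ this is because elementary matrices span the traceless ones. The step from $n$ to $n+1$ follows by taking products of group commutators, since every traceless matrix is a sum of commutators of traceless matrices. Now suppose that $a\in\Gamma$ and $a^{-1}a_*=I+U\ka^{-n}+O(\ka^{-n-1})$. Both determinants equal one, so $\tr U=0$. Multiplying $a$ on the right by the element just described improves the approximation by one order. Starting from $a=I$ and repeating this step finitely many times completes the construction.

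\end{document}
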